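\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\begin{document}

\title{Finiteness of the modular forms attached to double octic Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, up to quadratic twist, only finitely many newforms of weight $4$
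occur in the cohomology of double octic Calabi--Yau threefolds branched along eight planes over $\QQ$.
The same holds for Hilbert newforms over any fixed totally real field.
In an arbitrary family of Calabi--Yau threefolds, we bound the Steinberg part of the level
by a power of the logarithm of the product of the bad primes.
Both results use the recently announced zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

Rigid Calabi--Yau threefolds over $\QQ$ are known to be modular \cite{D}, \cite{GY}.
Mazur and van Straten have asked the converse question, namely which modular forms come from
Calabi--Yau varieties (see \cite{ES}).
A main testing ground is the class of double octics branched along eight planes.
Meyer \cite{Mey} found many newforms in this class by a computer search,
and Cynk, Sch\"utt and van Straten \cite{CSS} found Hilbert modular forms of weights $[4,2]$ and $[4,4]$.
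Many of the examples are not rigid: the modular form splits off from $H^3$ at a special point of a family.
We show that the list of forms which such a search can produce is finite.

For singular K3 surfaces, finiteness is a theorem of Shafarevich \cite{Sh} which rests on complex multiplication.
For threefolds it belongs to the circle of the Zilber--Pink conjecture \cite{BKU}, \cite{COES}.
Over a fixed number field, the theorem of Cadoret and Tamagawa \cite{CT} bounds the special points of a
one-parameter family, by way of the Mordell conjecture.
That method is limited to curves, whereas double octics have up to nine moduli.

Fix a totally real field $K$. Let $h$ be a Hilbert newform over $K$ whose weights lie in $\{2,4\}$ and are not all $2$,
with Galois representations normalized to have motivic weight $3$.
For $K=\QQ$ this is a newform of weight $4$.
We say that $h$ \emph{occurs} in a threefold $X$ over $K$ if, for every $\ell$, each $\ell$-adic representation of $h$
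is a subrepresentation of $H^3_{\rm et}(X_{\bar K},\bar\QQ_\ell)$.
No algebraic cycle or Hodge class is assumed. We prove that
\begin{enumerate}
\item
up to quadratic twist, only finitely many $h$ occur in double octics whose eight planes are defined over $K$
(Theorem \ref{thm1});
\item
in any family of threefolds with $h^{3,0}=1$, if $h$ occurs in a member with good reduction outside an integer $B$,
then the primes at which $h$ is a twist of Steinberg have product of norm at most $C(\log 3B)^C$
(Theorem \ref{thm2}).
\end{enumerate}
One input, the zero-free half-plane quoted as Theorem \ref{qrh}, is so far available only in preprints.
It is a weak form of the generalized Riemann hypothesis, and it enters only through Lemma \ref{cheb}.

The proof compares two sets of primes: those at which $H^3(X)$ is ramified,
and the \emph{congruence primes}, at which the piece belonging to $h$ does not split off integrally.
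In Section \ref{s:FS}, the Faltings--Serre method bounds the product of the congruence primes
by a power of the logarithm of the product of the ramified primes.
This use of Chebotarev's theorem follows Serre \cite{Se}.
The main new point is that, for double octics, every large ramified prime is itself a congruence prime, up to twisting.
The two statements together bound both sets.
After recalling double octics in Section \ref{s:octics},
we show in Section \ref{s:deg} that the holomorphic $3$-form detects the monodromy of every degeneration.
Section \ref{s:ram} carries this over to large primes by means of $\ell$-adic periods,
in the spirit of \cite{LV}, and the integral comparison theorem of \cite{CK}.
Section \ref{s:fin} concludes.

\section{Faltings--Serre method}
\label{s:FS}

A zero-free half-plane was announced for Dirichlet $L$-functions in \cite{OAI}.
The following extension, with $\delta=1/6000$, is announced in a preprint contributed by Cureton and Thorner;
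see the account in \cite{FSW}, and also \cite{Liu}.

\begin{thm}\label{qrh}
There is $\delta>0$ such that no Dedekind zeta function vanishes for $\operatorname{Re}(s)>1-\delta$.
\end{thm}

We need a standard consequence (cf.\ \cite{LO}, \cite{FSW}).

\begin{lemma}\label{cheb}
Let $L/K$ be a Galois extension of degree at most $n$, unramified outside an integer $B\ge1$.
Every element of $\Gal(L/K)$ is a Frobenius element at a prime $\p\nmid B$ with
$\Nm\p\le C(\log 3B)^C$, where $C$ depends only on $K$ and $n$.
\end{lemma}

\begin{proof}
We may take $\delta<1/2$. As the degree is bounded, $\log|d_L|\ll\log 3B$.
Let $F$ be the fixed field of the given element $\sigma$.
The Hecke $L$-functions of the characters of $\Gal(L/F)$ have product $\zeta_L$, so they have no zeros in the half-plane.
The explicit formula gives
\[
\sum_{\mathfrak q}\log(\Nm\mathfrak q)\,e^{-\Nm\mathfrak q/x}=\frac{x}{[L:F]}+O(x^{1-\delta/2}\log 3B).
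\]
Here $\mathfrak q$ runs over the degree one primes of $F$ prime to $B$ with Frobenius $\sigma$;
the other prime powers are absorbed in the error term.
Take for $x$ a large multiple of $(\log 3B)^{2/\delta}$. The terms with $\Nm\mathfrak q>x^2$ are negligible,
so there is a term with $\Nm\mathfrak q\le x^2$.
\end{proof}

Let $X$ be a smooth projective threefold over $K$ with $h^{3,0}=1$, put $V_\ell=H^3_{\rm et}(X_{\bar K},\QQ_\ell)$,
and suppose that $h$ occurs in $X$. Let $E$ be the coefficient field of $h$.
The representations $\rho_\kappa$ of $h$, for $\kappa:E\to\bar\QQ_\ell$, are irreducible and pairwise distinct,
and they satisfy local-global compatibility at all primes (see \cite{Sk}).
The Hodge--Tate weights of $\rho_\kappa$ at $\iota:K\to\bar\QQ_\ell$ are $\{0,3\}$ or $\{1,2\}$,
according to the Galois orbit of the pair $(\iota,\kappa)$.
For each $\iota$ the first case holds for some $\kappa$, and for only one because $h^{3,0}=1$.
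The map $\iota\mapsto\kappa$ is Galois equivariant, so it is restriction along an embedding $E\subset K$.
We write $T_\iota\subset V_\ell\otimes\bar\QQ_\ell$ for the corresponding subrepresentation.

The cup product pairs the weights $0$ and $3$, so it is non-degenerate on $T_\iota$.
We call $\ell$ a \emph{congruence prime} if, for some $\iota$, the orthogonal projector onto $T_\iota$
does not preserve the lattice spanned by $H^3_{\rm et}(X_{\bar K},\ZZ_\ell)$ over $\bar\ZZ_\ell$.

Call a prime $\p\mid p$ \emph{compatible} if every geometric Frobenius element at $\p$
has a characteristic polynomial on $V_\ell$ which lies in $\ZZ[x]$, is independent of $\ell\neq p$,
and has roots of absolute value at most $\Nm\p^3$.
Primes of good reduction are compatible.
If $h^{1,0}=h^{2,0}=0$, then all primes are compatible.
Indeed, by \cite{Och} the eigenvalues are integral Weil numbers and the alternating sums of traces
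are integers independent of $\ell$; moreover $H^1=H^5=0$, and the even cohomology is algebraic.

\begin{prop}\label{propFS}
Suppose that every prime $\p\nmid B$ is compatible and that its inertia group acts on $V_2$ through $\{\pm1\}$.
Then there are finitely many congruence primes, and their product $m$ satisfies
\[
m\le C(\log 3B)^C,
\]
where $C$ depends only on $K$ and $b_3(X)$.
\end{prop}

\begin{proof}
We may assume $b_3>2$. Fix $\iota:K\to\bar\QQ_2$.
For $g\in\Gal(\bar K/K)$ let $R(g)$ be the resultant of the characteristic polynomials of $g$ on $T_\iota$ and $T_\iota^\perp$.
This class function is a homogeneous polynomial of even degree $n=2(b_3-2)$ in the entries of $g$ acting on $V_2$.
By \cite{Sen}, the Zariski closure of the Galois image contains the Hodge--Tate cocharacter at $\iota$.
Its weights are $0,3$ on $T_\iota$ and $1,2$ on $T_\iota^\perp$, so $R$ is not identically zero.

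Following \cite{F}, let $\mathcal M\subset\End(V_2^{\otimes n})$ be the $\ZZ_2$-algebra spanned by the Galois image,
and let $L/K$ be cut out by $\Gal(\bar K/K)\to(\mathcal M/2\mathcal M)^\times$.
Its degree is bounded in terms of $b_3$. Since $n$ is even, it is unramified outside $2B$.
By Lemma \ref{cheb} and Nakayama's lemma, $\mathcal M$ is spanned by Frobenius elements
at primes $\p\nmid 2B$ with $\Nm\p\le C(\log 3B)^C$.
As $R$ extends to a linear form on $\mathcal M$, one such element $\varphi$, at $\p\mid p$ say, has $R(\varphi)\neq0$.

By compatibility $R(\varphi)=\iota(r)$ for some $r\in\OO_K$, and the same $r$ gives the resultant for
every embedding $K\to\bar\QQ_\ell$ with $\ell\ne p$.
When this resultant is a unit, the projector is a polynomial in $\varphi$ with integral coefficients.
Hence $m$ divides $p\Nm(r)$. Every conjugate of $r$ has absolute value at most $(2\Nm\p^3)^n$, which gives the bound.
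\end{proof}

\section{Double octics}
\label{s:octics}

An \emph{octic arrangement} consists of linear forms $f_1,\dots,f_8$ on $\PP^3$ defining distinct planes,
with at most three through any line and at most five through any point.
The associated \emph{double octic} $X$ is the projective crepant resolution of $u^2=f_1\cdots f_8$
described in \cite[\S4.2]{Mey}. It is a Calabi--Yau threefold.
Let $U$ be the complement of the planes and $\LL$ the local system of rank one on $U$ defined by $u$.
The holomorphic form is $\omega=\Omega/u$, where $\Omega$ always denotes the standard volume form of a projective space.

\begin{lemma}\label{lemV}
The group $H^3(X,\QQ)$ embeds in $H^3(U,\LL)$, and its dual is the quotient of $H_3(U,\LL)$ by the radical of the intersection form.
In a family of octic arrangements with constant matroid, all local monodromies have eigenvalues $\pm1$.
\end{lemma}

\begin{proof}
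The components of the complement of the preimage of $U$ in $X$ are rational surfaces.
Indeed, up to birational equivalence they are branch components, conic bundles over rational curves,
or double planes branched in four non-concurrent lines.
So restriction is injective on $H^3$ by \cite[8.2.8]{De}.
The image is anti-invariant because $H^3(U,\QQ)$ has weight $6$. The statement on homology is dual to this.

Monodromy acts trivially on $H^*(U,\FF_2)$, which is generated by the classes of the $f_i/f_j$.
Hence it is the identity modulo $2$ on the integral cohomology of $\LL$.
An eigenvalue of a local monodromy is therefore a root of unity $\zeta$ with $(\zeta-1)/2$ integral, that is, $\zeta=\pm1$.
\end{proof}

We use $U$, $\LL$ and $\omega$ also for degenerate arrangements, in which planes may be repeated.
An intersection of hyperplanes is called \emph{dense} if the hyperplanes through it form a connected matroid.
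We need the following facts.
\begin{enumerate}
\item[(A)]
If the matroid has a component with an odd number of elements, then $H_*(U,\LL)=0$.
Indeed, scaling that component splits off a factor $\GG_m$ on which $\LL$ is non-trivial.
\item[(B)]
If $\LL$ has non-trivial monodromy around every dense intersection contained in one fixed hyperplane,
then its cohomology is concentrated in the middle degree \cite{CDO}.
The dimension is then $|\chi(U)|$. This is the beta invariant of the matroid, which is unchanged by duality.
\item[(C)]
Let $Q\subset\PP^2$ be the complement of the lines $y_0,\dots,y_3$ with $\sum y_k=0$, and let
$\theta=\Omega/\sqrt{y_0^3y_1y_2y_3}$. The twisted cohomology of $Q$ is spanned by $[\theta]$.
This follows from (B) and Dirichlet's integral $\Gamma(\frac12)^3/\Gamma(\frac32)\neq0$.
\end{enumerate}

\section{Degenerations of double octics}
\label{s:deg}

Let $\mathcal X\to S$ be a smooth projective family of threefolds with $h^{3,0}=1$,
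and $\bar S$ a smooth compactification of $S$ with simple normal crossing boundary.
At $b\in\bar S(\CC)$ choose coordinates $t_1,\dots,t_d$ in which the boundary is $t_1\cdots t_r=0$.
Let $V=H^3(X_t,\QQ)$ for $t$ near $b$.
Let $g_1,\dots,g_r$ be the local monodromies and $N_i$ the logarithms of their unipotent parts.
All sums $\sum\nu_iN_i$ with $\nu_i>0$ have the same weight filtration $W$, centred at $3$ \cite{CaK}.
In particular, $W_3=V$ if and only if all $N_i$ vanish.

In this section $S$ parametrizes octic arrangements with constant matroid $M$.
The non-zero Pl\"ucker coordinates $p_I$ are units on $S$, so near $b$ they have the form $t^{a_I}\cdot$unit with $a_I\in\ZZ^r$.
For $\nu\in\RR_{>0}^r$, the heights $\langle\nu,a_I\rangle$ subdivide the matroid polytope $\Delta(M)\subset\RR^8$
into matroid polytopes \cite{Ka}.
We call $\bar S$ \emph{adapted} if, at each $b$, this subdivision is independent of $\nu$.
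The subdivision is determined by the signs of the valuations of finitely many Laurent monomials in the $p_I$.
Blowing up the boundary until these extend to morphisms $\bar S\to\PP^1$ thus gives an adapted compactification.

\begin{prop}\label{propG}
Let $\bar S$ be adapted. For all $t\in S(\CC)$ sufficiently close to $b$ the following hold.
\begin{enumerate}
\item[1.] If $W_3\neq V$, then the class $\omega(t)$ does not lie in $W_3\otimes\CC$.
\item[2.] If $W_3=V$, then $\omega(t)$ has a non-zero component in every simultaneous eigenspace of the $g_i$.
\end{enumerate}
\end{prop}

We first attach an arrangement to each \emph{interior} face $P$ of the subdivision,
that is, each face not contained in the boundary of $\Delta(M)$.
If $P$ is maximal, there are $w_0,\dots,w_8\in\ZZ^r$ such that $a_I-w_0-\sum_{i\in I}w_i$
vanishes at the vertices $I$ of $P$, and is a non-zero vector with non-negative entries for all other $I$.
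They can be taken integral because the matroid of $P$ is connected.
For another interior face, we average these vectors over the maximal faces containing it.
As $t\to b$, the arrangement $(t^{-w_i}f_i)$ converges in the Grassmannian to an arrangement with the matroid $M_P$ of $P$.
Denote its complement by $U_P$ and its form by $\omega_P$.

A compact twisted cycle $\Gamma$ on $U_P$ moves to a flat family of cycles $\Gamma(t)$ on $U_t$.
The integral of $\omega$ over $\Gamma(t)$ is a non-zero factor times $\int_\Gamma\omega_P+o(1)$. Hence
\begin{equation}\label{eq:per}
\int_\Gamma\omega_P\neq0\quad\Longrightarrow\quad\int_{\Gamma(t)}\omega\neq0\ \text{ for all $t\in S(\CC)$ near $b$.}
\end{equation}
If $P$ is maximal, each $g_i$ acts on these cycles by a single sign, the monodromy of $t^{(w_1+\dots+w_8)/2}$.

Over a disc meeting the boundary only in $b$, the $U_t$ have a log smooth compactification
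whose special fibre is stratified by the cells of the tropical linear space.
The bounded cells correspond to the interior faces $P$, and the part of the nearby fibre over such a stratum
is homotopy equivalent to $U_P$ (see \cite{Ka}, \cite{HKT}, \cite{HeK}).
Consequently the restriction $H^3(U_t,\LL)\to H^3(U_P,\LL)$ respects weights, for the limit mixed Hodge structure on the source,
and there is a Mayer--Vietoris spectral sequence
\begin{equation}\label{eq:MV}
E^1_{jk}=\bigoplus_{\substack{P\text{ interior}\\ \operatorname{codim}P=j}}H_k(U_P,\LL)\ \Longrightarrow\ H_{j+k}(U_t,\LL).
\end{equation}
The unbounded cells can be omitted here since the bounded faces of each of them form a contractible complex.

Call $P$ \emph{even} if it is not maximal and all components of $M_P$ have even size.
Call $P$ \emph{heavy} if $[\omega_P]\notin W_3H^3(U_P,\LL)$.
Let $V_P$ be the quotient of $H_3(U_P,\LL)$ by the radical of its intersection form.
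Both $V_P$ and $W_3H^3(U_P,\LL)$ have even dimension, the first being symplectic and the second pure of weight $3$.

\begin{lemma}\label{lemfaces}
Suppose that no interior face is heavy. Then no interior face is even,
and $[\omega_P]\ne0$ for every maximal face $P$ with $V_P\neq0$.
\end{lemma}

\begin{proof}
The conditions defining an octic arrangement say that $(\frac12,\dots,\frac12)$ is an interior point of $\Delta(M)$.
Let $P_0$ be the face containing it in its relative interior.
Suppose that $P_0$ has codimension $k>0$.
Each component of its matroid is then a double element, four distinct points on $\PP^1$,
or six distinct lines in $\PP^2$ with at most triple points.
So $\omega_{P_0}$ is the product of the invariant form on $\GG_m^k$ with holomorphic forms on elliptic curves or on a K3 surface.
Its class is non-zero of weight $3+k$, contrary to the assumption.
Thus $P_0$ is maximal, its arrangement is an octic arrangement, and $[\omega_{P_0}]\neq0$.

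Let $P\neq P_0$ be interior. Then $M_P$ has neither loops nor coloops.
Work over a disc through $b$ with parameter $z$, and normalize the $f_i$ so that they reduce to the arrangement of $P_0$.
The arrangement of $P$ is the reduction of the forms $z^{-w_i}f_i$ in the lattice they span,
for rational numbers $w_i$ with minimum $0$.
Put $F=\{i: w_i>0\}$, and let $\varrho$ be its rank in $M_{P_0}$.
The $f_i$ with $i\in F$ reduce to zero in the new lattice, so the complement $F^c$ has rank at most $4-\varrho$ in $M_P$.
Since $M_P$ has no loops, $F$ is a proper flat of $M_{P_0}$. Since it has no coloops, $|F|>\varrho$.
So $F$ is a triple line, or a point on four or five planes.

\emph{The triple line.}
As there are no coloops, $F^c$ has rank exactly $2$.
It consists of five binary forms $c_1,\dots,c_5$, which cut out the same points as on the triple line of $P_0$;
at most two of them are proportional.
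The other forms can be written $y_1$, $y_2$, $c_0-y_1-y_2$ with a binary form $c_0$.
If $c_0=0$, the components have sizes $3$ and $5$, and there is nothing to prove.
Otherwise, dividing the $y_k$ by $c_0$ identifies an open subset of $U_P$ with $C\times Q$, and up to a constant
\begin{equation}\label{eq:eta}
\omega_P=\eta\wedge\theta,\qquad \eta=\sqrt{\frac{c_0}{c_1\cdots c_5}}\;\Omega,\qquad C=\PP^1\setminus\{c_0\cdots c_5=0\}.
\end{equation}
On the compactified double cover of $C$, the form $\eta$ has at most simple poles, so it is not exact.
By (C) we get $[\omega_P]\neq0$.

In the remaining cases the planes of $F^c$ coincide.
So there are at most six distinct planes, one of them of multiplicity at least $3$.
There cannot be just four, since each would have multiplicity at least $2$.

\emph{Five distinct planes.}
The multiplicities are $(4,1,1,1,1)$ or $(3,2,1,1,1)$, and there is one linear relation.
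If $P$ is maximal, the planes are in general position. Then $H^3(U_P,\LL)$ has dimension $1$ by (B), so $V_P=0$.
If $P$ is even, the relation omits exactly the plane of even multiplicity.
If that multiplicity is $2$, then $U_P=\GG_m\times Q$ and $\omega_P$ is a multiple of $\frac{dx}x\wedge\theta$, so $P$ is heavy.
If it is $4$, then $P$ is a wall in a hyperplane $\sum_{i\in G}x_i=1$ with $|G|=4$.
Let $P'$ be the adjacent maximal face on which this sum is at most $1$.
It has five planes in general position with multiplicities $(4,1,1,1,1)$.
Its $H^3$ has dimension $1$, so $W_3H^3=0$. Dirichlet's integral $\Gamma(\frac12)^4/\Gamma(2)\ne0$ then shows that $P'$ is heavy.
Hence $P$ is not even.

\emph{Six distinct planes.}
Call them $x_0,\dots,x_5$, with $x_0$ of multiplicity $3$.
If $M_P$ is disconnected, its components have sizes $3$ and $5$. So assume that $P$ is maximal.
The relations $\sum c_jx_j=0$ form a plane, on which the $c_j$ are non-zero linear forms. Let $z_j\in\PP^1$ be the zero of $c_j$.

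Suppose that some point equals $z_j$ for exactly two indices $j$, both non-zero.
The other four planes, which include $x_0$, then pass through a point and satisfy no further relation.
On blowing up this point, $\omega_P$ acquires a simple pole whose residue is a non-zero multiple of $\theta$.
Thus $P$ would be heavy, so there is no such pair.
It follows that every dense intersection inside $x_0=0$ lies on an odd number of the six planes.
By (B), the dimension of $H^3(U_P,\LL)$ is the number of distinct $z_j$ minus $2$.

Now let $V_P\neq0$, so that there are at least four distinct $z_j$.
Apart from simple points, there is then at most one double point, which is $z_0$, or one triple point.
Renumber so that $z_4\neq z_5$.
To $x\in U_P$ attach the relation $c$ with $c_4x_4+c_5x_5=0$, and put $y_k=c_kx_k$ for $k\le 3$.
This identifies an open subset of $U_P$ with $(C\times Q)\setminus Z$, where
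\[
Z\cong C\times\{x_4=x_5=0,\ x_0x_1x_2x_3\neq0\}.
\]
Formula \eqref{eq:eta} holds again. To see it, take $c_4=1$, use $\sqrt{x_4x_5}=\sqrt{-c_5}\,x_5$,
and compute the residue of $\Omega\wedge dc_5/(x_4+c_5x_5)$ in two ways.

The form $\eta$ is either holomorphic on the compactified double cover of $C$,
or that curve has genus one and $\eta$ has a single pole, of order two. In both cases $\eta$ is not exact.
So $\eta\wedge\theta$ has non-zero class on $C\times Q$.
If $Z$ is not empty, the local system on its two factors is given by $\sqrt{c_4c_5}$ and $\sqrt{x_0x_1x_2x_3}$.
The first is non-trivial. So is the second, for otherwise $z_0,\dots,z_3$ would coincide in two pairs.
Hence $H^1(Z,\LL)=0$, and the Gysin sequence shows that the class survives on the complement of $Z$.
Thus $[\omega_P]\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propG}]
Suppose that some interior face $P$ is heavy.
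Choose a cycle $\Gamma$ on $U_P$ which annihilates $W_3H^3(U_P,\LL)$ but not $\omega_P$.
Then $\Gamma(t)$ annihilates $W_3\subset V$, and \eqref{eq:per} shows that $\omega(t)\notin W_3\otimes\CC$.
In particular $W_3\neq V$, and the proposition holds.

Otherwise Lemma \ref{lemfaces}, (A) and \eqref{eq:MV} give $H_3(U_t,\LL)=\bigoplus H_3(U_P,\LL)$, summed over the maximal faces.
Cycles from different maximal faces are disjoint for $t$ near $b$, so the sum is orthogonal.
By Lemma \ref{lemV}, the dual of $V$ is $\bigoplus V_P$.
Each $g_i$ acts on each $V_P$ by a sign. Hence $W_3=V$, and every simultaneous eigenspace is dual to a sum of spaces $V_P$.
Assertion 2 now follows from Lemma \ref{lemfaces} and \eqref{eq:per}.
\end{proof}

\section{Ramification and congruence primes}
\label{s:ram}

\begin{prop}\label{propram}
Let $\mathcal X\to S$ be a smooth projective family of threefolds with $h^{3,0}=1$ over a $K$-variety.
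There is a constant $\ell_0$ with the following property.
Let $h$ occur in $X_s$ with $s\in S(K)$, and let $v$ be a prime of $K$ above a prime $\ell>\ell_0$ which is not a congruence prime. Then
\begin{enumerate}
\item[1.] $h$ is not a twist of Steinberg at $v$;
\item[2.] if the family consists of double octics given by a family of octic arrangements,
then the inertia group at $v$ acts on $V_2$ through $\{\pm1\}$.
\end{enumerate}
\end{prop}

By Noetherian induction, it suffices to treat a dense open subset of $S$.
We may also extend the field of definition of $S$ by a fixed finite extension,
because only the maximal unramified extension of $K_v$ will matter.

By semistable reduction \cite{ALT}, after shrinking $S$ there are a finite \'etale cover $S'\to S$,
a normal crossing compactification $\bar S'$ and a projective family $\mathcal Y\to\bar S'$ with two properties.
The fibres over $S'$ are smooth and map birationally onto those of $\mathcal X$.
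\'Etale locally, $\mathcal Y$ is smooth over a fibre product of families $x_0\cdots x_k=\mu$,
with $\mu$ a monomial in the boundary coordinates.
This shape is preserved by pull-back. We may therefore assume that $\bar S'$ maps to a given compactification $\bar S$,
which for assertion 2 we take to be adapted.
The relative logarithmic de Rham cohomology sheaves of $\mathcal Y$ are locally free,
and they are Deligne's canonical extensions \cite{IKN}.
After inverting finitely many primes, all this spreads out, and these sheaves commute with base change.

Suppose that there are counterexamples $(s,h,v)$ for infinitely many $\ell$.
Choose one for each such $\ell$, and fix a non-principal ultrafilter on these primes, to which ``almost all'' will refer.
Let $\OO_0$ be the ring of Witt vectors of $\bar\FF_\ell$ and $K_0$ its fraction field.
Let $\bar\OO$ be the valuation ring of $\bar K_0\supset\bar\QQ_\ell$, with $\ell$ of valuation $1$.
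Fix $\iota:K\to K_0$ inducing $v$.
The ultraproduct of the fields $\bar\FF_\ell$ is isomorphic to $\CC$,
so the reductions of the points $s$ define a point $b\in\bar S(\CC)$.

We use the notation of Section \ref{s:deg} at $b$, with algebraic coordinates $t_i$.
Choose $e$ such that all $g_i^e$ are unipotent. Put $q_i=t_i^{1/e}$ for $i\le r$ and $q_i=t_i$ otherwise.
Viewing the elements of $V$ as multivalued flat sections, the map
\[
\Phi(q)=\exp\Bigl(-\sum_{j\le r}\frac{\log t_j}{2\pi i}N_j\Bigr)
\]
is an analytic trivialization of the canonical extension near $q=0$.
Let $Y(q)$ be its matrix in an algebraic frame whose first vector $\omega$ spans $F^3$.
Put $x(q)=\Phi(q)^{-1}\omega$ and $x_0=x(0)$.

The point $b$, the coordinates, the frame, the connection and the constants $Y(0)^{\pm1}$, $(2\pi i)^{\pm1}$, $e^{2\pi i/e}$
are defined over a smooth finitely generated $\ZZ$-algebra $A\subset\CC$.
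We shall enlarge $A$ finitely many times, in ways which depend only on $b$.
For almost all $\ell$, the ultraproduct provides a homomorphism $A\to\bar\FF_\ell$ taking $b$ to the reduction of $s$.
We lift it to $A\to\OO_0$. Then $t_j(s)\in\ell\OO_0$ for all $j$.
For $j\le r$, let $\nu_j$ be the valuation of $t_j(s)$, a positive integer.

Call a power series in $q$ \emph{tame} if, for some $c$, its part of degree $n$ has coefficients in $n!^{-c}A$ for all $n$.
The entries of $Y^{\pm1}$ are tame. Indeed, the differential equation along $\sum q_j\partial/\partial q_j$
determines the part of degree $n$ from the lower ones by inverting $n$ plus a fixed nilpotent operator.
The valuation of $n!$ is zero for $n<\ell$ and at most $n/(\ell-1)$ in general, while the $q_j(s)$ have valuation at least $1/e$.
So, for almost all $\ell$, a tame series converges at $q(s)$, and its value is congruent to its constant term.
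We obtain an isomorphism
\[
\Phi_s:V\otimes\bar K_0\longrightarrow H^3_{\rm dR}(X_s)\otimes_{K,\iota}\bar K_0 .
\]
It takes the lattice $\Lambda$ spanned over $\bar\OO$ by the integral classes to the lattice spanned by the frame.
Put $N=\sum\nu_jN_j$, and let $\gamma$ be the semisimple part of $\prod g_j^{\nu_j}$.

\begin{lemma}\label{lemcomp}
For almost all $\ell$, the map $\Phi_s$ identifies $N$ with a non-zero multiple of Fontaine's monodromy operator of $V_\ell$ at $v$.
Every Galois endomorphism of $H^3_{\rm et}(X_{s,\bar K},\ZZ_\ell)$ induces, through $\Phi_s$,
an endomorphism of $\Lambda$ which commutes with $N$ and $\gamma$.
\end{lemma}

\begin{proof}
Lift $s$ to a point $s'$ of $S'$ over an extension $L/K_0$ of bounded degree containing the $q_j(s)$.
For large $\ell$ we have $L=K_0(\pi)$, with $\pi$ a root of $\ell$.
The cohomology of $X_s$ is a direct summand of that of the generic fibre of $\mathcal Y_{s'}\to\operatorname{Spec}\OO_L$.
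This holds integrally in \'etale cohomology and, for almost all $\ell$, for the canonical extensions.

After a finite extension, $\mathcal Y_{s'}$ has a semistable toroidal modification \cite{KKMS}.
Such a modification changes neither logarithmic de Rham nor logarithmic crystalline cohomology.
For a proper semistable model with torsion-free logarithmic de Rham cohomology,
the de Rham lattice is a functor of the Galois lattice \cite[\S8]{CK}.
Canonical extensions with unipotent monodromy commute with pull-back,
so for almost all $\ell$ our summand of the de Rham lattice is $\Phi_s(\Lambda)$. This proves integrality.

By the semistable comparison theorem \cite[\S9]{CK}, the module $D_{\rm st}$ of $V_\ell$ over $L$ is given by Hyodo--Kato cohomology.
Lift $s'$ to a logarithmic point of $\bar S'$ with values in $\OO_0[[u]]$, where $u\mapsto\pi$.
Over the divided power envelope of $\OO_0[[u]]\to\OO_L$, logarithmic crystalline cohomology is the pull-back of the de Rham bundle.
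By the construction of the Hyodo--Kato isomorphism \cite[\S5]{HyK},
$D_{\rm st}$ consists of the values at $u=\pi$ of the sections killed by a power of $\nabla_{u\,d/du}$,
and this operator gives the monodromy operator.
For $j\le r$ write $t_j(u)=u^{\nu_j[L:K_0]}\epsilon_j(u)$, with $\epsilon_j$ a unit. The sections in question are
\[
\Phi(q(u))\exp\Bigl(\sum_{j\le r}\frac{\log\epsilon_j(u)}{2\pi i}N_j\Bigr)\xi,\qquad \xi\in V\otimes K_0 .
\]
On them $\nabla_{u\,d/du}$ acts as a non-zero multiple of $N$.
Since $\epsilon_j(\pi)=t_j(s)/\ell^{\nu_j}$ lies in $K_0$, we get $D_{\rm st}=\Phi_s(V\otimes K_0)$.
A generator of $\Gal(L/K_0)$ multiplies $q_j(s)$, for $j\le r$, by $\zeta^{\nu_j}$ with $\zeta$ a primitive $e$-th root of unity.
It therefore acts on $D_{\rm st}$ as a generator of $\langle\gamma\rangle$.
Galois endomorphisms commute with this action and with the monodromy operator.
\end{proof}

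\begin{lemma}\label{lemnull}
Let $F_1,\dots,F_k$ be tame convergent series whose common complex zeros near $0$ lie in $q_1\cdots q_r=0$.
Then, for almost all $\ell$, they do not all vanish at $q(s)$.
\end{lemma}

\begin{proof}
By the analytic Nullstellensatz, some power $\mu$ of $q_1\cdots q_r$ lies in the ideal $J$ which they generate in $\CC[[q]]$.
Order the monomials by degree and then lexicographically.
Choose $G_1,\dots,G_a\in J$ whose lowest terms are monic and generate the ideal of lowest terms of $J$, and let $d_j$ be their degrees.
By truncation we may take the $G_j$ to be polynomial combinations of the $F_i$. They are then tame, after enlarging $A$.
Thus there is $c$ such that, for all large $\ell$, the part of degree $n$ of $G_j$ has valuation at least $-c(n-d_j)/\ell$.

Cancelling lowest terms successively gives an identity $\mu=\sum Q_jG_j$ in $(A\otimes\QQ)[[q]]$.
Each step preserves the property that the part of degree $n$ of the remainder has valuation at least $-cn/\ell$.
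So the part of degree $n$ of $Q_j$ has valuation at least $-c(n+d_j)/\ell$, and $Q_j$ converges at $q(s)$ once $\ell>ce$.
Since $\mu$ does not vanish at $q(s)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propram}]
Let $\Pi\subset V\otimes\bar K_0$ be the plane corresponding to $T_\iota$ under $\Phi_s$.
As $T_\iota$ has the weight $3$ at $\iota$, this plane contains $x=x(q(s))$.
Since $\ell$ is not a congruence prime, the projector onto $T_\iota$ is a $\bar\ZZ_\ell$-combination of Galois endomorphisms of the lattice.
By Lemma \ref{lemcomp}, $\Pi$ and $\Pi^\perp$ are stable under $N$ and $\gamma$, and
\begin{equation}\label{eq:uni}
\text{the cup product $\langle\ ,\ \rangle$ is perfect on $\Pi\cap\Lambda$.}
\end{equation}
Write $\|\cdot\|$ for the norm with unit ball $\Lambda$. Then $\|x-x_0\|<1$.

We claim that $N$ vanishes on $\Pi$. Suppose not. Then $\Pi\subset W_4$, and the kernel of $N$ on $\Pi$ is the line $N\Pi\subset W_2$.
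In Deligne's splitting of the limit mixed Hodge structure at $b$, the vector $x_0$ spans $I^{3,k}$ for some $k\ge0$.
Since $x\in W_4$ for almost all $\ell$, we have $k\le1$.
Since $x_0\notin W_2$, the reduction of $x$ does not lie in that of $W_2$ for almost all $\ell$.
Hence $Nx\neq0$, and $x$ together with a primitive multiple of $Nx$ is a basis of $\Pi\cap\Lambda$. By \eqref{eq:uni},
\begin{equation}\label{eq:norm}
|\langle x,Nx\rangle|=\|Nx\|.
\end{equation}
On the other hand $\langle Nx_0,x_0\rangle=0$, because $Nx_0\in F^2$. Therefore
\begin{equation}\label{eq:small}
\langle x,Nx\rangle=\langle x-x_0,Nx\rangle-\langle Nx_0,x-x_0\rangle .
\end{equation}
It remains to check that $\|Nx_0\|\le\|Nx\|$, for then \eqref{eq:small} contradicts \eqref{eq:norm}.
If $k=0$, then $Nx_0\in I^{2,-1}=0$.
If $k=1$, the spaces $I^{2,0}$, $I^{1,3}$, $I^{0,2}$ are lines, spanned by $x'$, $y$, $y'$, say.
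As $\langle N_jx_0,y\rangle=-\langle x_0,N_jy\rangle$, we can scale these so that
$N_jx_0=c_jx'$ and $N_jy=c_jy'$ with the same constants $c_j$.
Enlarge $A$ so that all of these are defined over $A$ and $\langle y',x_0\rangle$ is a unit. With $c=\sum\nu_jc_j$ we get
\[
\|Nx\|\ge|\langle y,Nx\rangle|=|c|\,|\langle y',x\rangle|=|c|\ge\|Nx_0\|.
\]
This proves the claim. By local-global compatibility at $v\mid\ell$ \cite{Sk}, it gives assertion 1 for almost all $\ell$.

Now consider double octics. By the claim, $x\in\ker N\subset W_3$.
If $W_3\neq V$, then by Proposition \ref{propG} the coordinates of $x(q)$ in $V/W_3$ have no common zero near $0$ off the boundary.
This contradicts Lemma \ref{lemnull}. So all $N_j$ vanish, and $\gamma=\prod g_j^{\nu_j}$.

By Lemma \ref{lemV} we have $\gamma^2=1$. Since $\gamma$ is symplectic, it acts on the plane $\Pi$ as a scalar $\varepsilon=\pm1$.
So the component of $x$ in the $(-\varepsilon)$-eigenspace of $\gamma$ vanishes.
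By Proposition \ref{propG} and Lemma \ref{lemnull}, that eigenspace is zero for almost all $\ell$. Thus $\prod g_j^{\nu_j}=\pm1$.
By Abhyankar's lemma, applied to the $2$-adic local system near the reduction of $s$,
the image of inertia at $v$ in $\operatorname{GL}(V_2)$ is topologically generated by a conjugate of $\prod g_j^{\nu_j}$.
This gives assertion 2 for almost all $\ell$, and contradicts the choice of the counterexamples.
\end{proof}

\section{Finiteness of the modular forms}
\label{s:fin}

\begin{thm}\label{thm1}
Let $K$ be a totally real field. Consider the double octics $X$ whose planes are defined over $K$
and in which some Hilbert newform $h$ with weights in $\{2,4\}$, not all $2$, occurs.
Up to quadratic twist, there are only finitely many possibilities for $h$,
and for the semisimplification of $H^3_{\rm et}(X_{\bar K},\QQ_2)$.
In particular, only finitely many newforms of weight $4$, up to quadratic twist, occur in double octics with planes defined over $\QQ$.
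\end{thm}

\begin{proof}
The variety of octic arrangements has a finite stratification such that the matroid is constant on each stratum
and the double octics form a smooth projective family over it.
By Lemma \ref{lemV}, $V_\ell$ does not depend on the chosen resolution.
Let $B_0$ be the product of $2$ and all primes up to the largest of the constants $\ell_0$ of Proposition \ref{propram} for these families.

Let $h$ occur in $X$. The product $m$ of the congruence primes is finite, by Proposition \ref{propFS} applied to the primes of bad reduction.
By Proposition \ref{propram}, inertia acts on $V_2$ through $\{\pm1\}$ at all primes not dividing $B_0m$.
All primes are compatible, since $X$ is a Calabi--Yau threefold.
So Proposition \ref{propFS} applies again, with $B=B_0m$, and yields
\[
m\le C(\log 3B_0m)^C .
\]
Hence $m$ is bounded independently of $X$ and $h$.

There is thus a fixed finite set $\Sigma$ of primes of $K$, containing those above $2$, outside which inertia acts through $\{\pm1\}$.
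Enlarge $\Sigma$ so that the ring of $\Sigma$-integers is principal.
Then some quadratic twist of $V_2$ is unramified outside $\Sigma$.
Its dimension is bounded, and its Frobenius traces are integers bounded in terms of the prime.
By Faltings' finiteness lemma \cite{F}, there are finitely many possible semisimplifications.
Each has finitely many irreducible constituents, and these determine the possible $h$.
\end{proof}

The first assertion of Proposition \ref{propram} does not depend on the geometry of arrangements. It gives the following bound in every family.

\begin{thm}\label{thm2}
Let $\mathcal X\to S$ be a smooth projective family of threefolds with $h^{3,0}=1$ over a totally real field $K$.
There is a constant $C$ with the following property.
If $s\in S(K)$, if $X_s$ has good reduction outside $B$, and if $h$ occurs in $X_s$, then
\[
\prod_v\Nm v\le C(\log 3B)^C,
\]
where $v$ runs over the primes at which $h$ is a twist of Steinberg.
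\end{thm}

\begin{proof}
By Proposition \ref{propram}, each such $v$ lies above a congruence prime or above a prime $\ell\le\ell_0$.
Apply Proposition \ref{propFS} with $2B$ in place of $B$.
\end{proof}

For example, let $X$ be a smooth quintic, or the double cover of $\PP^3$ branched along a smooth octic,
with integer coefficients of size at most $H$. Taking for $B$ a fixed multiple of the discriminant,
we find that a newform of weight $4$ and squarefree level occurring in $X$ has level at most $C(\log 3H)^C$.

\begin{remark}
We do not obtain finiteness for all families of Calabi--Yau threefolds.
What is missing is an analogue of Proposition \ref{propG}, to control the primes at which $H^3$ is ramified although $h$ is not Steinberg.
We have not computed the constants, so Theorem \ref{thm1} does not show that the lists of \cite{Mey} are complete.
\end{remark}

\end{document}
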